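\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=black,citecolor=black}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\mathop{\textup{osc}}}
\newcommand{\avn}[2]{\|#1\|_{\underline{L}^2(#2)}}

\title[Lipschitz estimate for two-phase minimizers]{A short proof of the Lipschitz estimate for two-phase minimizers in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

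\begin{abstract}
We give a short proof of the large scale Lipschitz estimate of Abedin and Feldman for minimizers of the two-phase Bernoulli functional in periodic media. We divide the positive part of the minimizer by a constant determined by its slope, and complete a square in the energy. The estimate then follows from a single Campanato iteration. The argument uses no monotonicity formula and no free boundary regularity theory. The only regularity result it quotes is the De Giorgi--Nash theorem.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

This paper concerns the two-phase functional
\begin{equation}\label{e.energy}
\J(u,U):=\int_U a(x)\grad u\cdot\grad u+Q_+(x)^2\one_{\{u>0\}}+Q_-(x)^2\one_{\{u\leq 0\}}\,dx .
\end{equation}
The symmetric matrix field $a$ and the functions $Q_\pm$ are measurable and $\Z^d$-periodic on $\R^d$, and for some $\Lambda\geq1$ they obey
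\begin{equation}\label{e.hypotheses}
\Lambda^{-1}\,\textup{Id}\leq a(x)\leq\Lambda\,\textup{Id}\quad\hbox{and}\quad 0\leq Q_\pm(x)\leq\Lambda .
\end{equation}

When $a=\textup{Id}$ and $Q_\pm$ are constant, \eqref{e.energy} is the functional of Alt, Caffarelli and Friedman \cite{ACF}. Its minimizers are harmonic in each phase, and their slopes on the two sides of the free boundary are related by
\[|\grad u_+|^2-|\grad u_-|^2=q,\qquad q=Q_+^2-Q_-^2.\]
The model solutions are the two-plane functions $\Phi_\lambda(\xi\cdot x)$, where
\[\Phi_\lambda(t):=\lambda\max\{0,t\}+\min\{0,t\}\quad\hbox{and}\quad \lambda^2=1+q/|\xi|^2 .\]
Lipschitz continuity is therefore the best possible regularity, and it was proved in \cite{ACF} by means of a monotonicity formula.

With measurable periodic coefficients, a gradient bound can only be expected on average over balls larger than the period. Abedin and Feldman obtained such a bound as the main result of \cite{AF}. Our purpose is to give a short and self-contained proof of it.

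\begin{theorem}[Large scale Lipschitz estimate, {\cite[Theorem 1.1]{AF}}]\label{t.main}
There is a constant $C=C(d,\Lambda)$ such that every minimizer $u\in H^1(B_R)$ of $\J(\cdot,B_R)$ over $u+H^1_0(B_R)$ satisfies
\[\avn{\grad u}{B_r}\leq C\big(1+\avn{\grad u}{B_R}\big)\quad\hbox{for all }\ 1\leq r\leq R.\]
\end{theorem}

Here $\avn{\cdot}{B_r}$ is the volume-normalized $L^2$ norm. In \cite{AF} it is also assumed that $Q_\pm\geq\Lambda^{-1}$ and that $Q_+^2$ has a larger mean than $Q_-^2$. We need neither assumption.

The proof in \cite{AF}, which is the only earlier one known to us, goes through the regularity of the free boundary. H\"older and Meyers estimates for minimizers lead to a rate of homogenization for the energy. Approximate minimizers of the homogenized functional are then shown to be approximate viscosity solutions, which satisfy a Harnack inequality at the free boundary. A compactness argument and the regularity of a transmission problem give improvement of flatness, and a dichotomy for the slope concludes the proof. None of these results is used below, not even the continuity of $u$. On the other hand, we do not reprove the improvement of flatness and Liouville theorems of \cite{AF}, which are of independent interest.

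The idea is easiest to see for $a=\textup{Id}$ and constant $Q_\pm$. The gradients of $u$ and of its harmonic replacement differ by $O(1)$ on every ball, and adding these errors over dyadic scales costs a logarithm. Suppose instead that the slope of $u$ in a ball $B$ is roughly a large vector $\xi$. Set $\lambda^2=1+q/|\xi|^2$ and write each competitor in the form $\Phi_\lambda(v)$. Then
\begin{equation}\label{e.model}
\J(\Phi_\lambda(v),B)=\int_B|\grad v|^2+\frac{q}{|\xi|^2}\int_{B\cap\{v>0\}}|\grad v-\xi|^2+\frac{2q}{|\xi|^2}\int_B\xi\cdot\grad v_++Q_-^2|B|.
\end{equation}
The last two terms depend only on the boundary values of $v$. Consequently $\phi=\Phi_\lambda^{-1}(u)$ and its harmonic replacement $h$ satisfy
\[\int_B|\grad\phi-\grad h|^2\leq\frac{|q|}{|\xi|^2}\int_B|\grad\phi-\xi|^2 .\]
The error is now a small multiple of the excess, which is what a Campanato iteration requires. The proof of Theorem \ref{t.main} carries this out in three steps:
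\begin{itemize}
\item Complete the square as in \eqref{e.model}, with an arbitrary $a$-harmonic function in place of $\xi\cdot x$; see Lemma \ref{l.energy}. One extra term appears, the integral of an oscillating function over the positive phase.
\item Bound that term by the squared excess plus a negative power of the radius; see Proposition \ref{p.averaging}. This is a statement about arbitrary $H^1$ functions.
\item Iterate, updating $\xi$ and $\lambda$ at each scale; see Section \ref{s.lipschitz}. The excess stays bounded, and it is summable over any run of scales on which the slope is large.
\end{itemize}

Several ingredients come from earlier work. That a two-phase problem with large slope is a perturbation of the Laplace equation is the principle behind the Lipschitz estimates of De Silva and Savin \cite{DSlip} and Dipierro and Karakhanyan \cite{DK}, and behind \cite{AF}. Dividing the two phases by their slopes is the standard first step in linearizing the problem by viscosity methods \cite{DFS,AF}. Completing a square to expose a null Lagrangian is the calibration device familiar from the theory of phase transitions \cite{Modica}. What we add is the use of these two devices together in a comparison with the harmonic replacement, and the averaging estimate that makes this comparison work in periodic media.

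Our iteration is closest to those of De Silva and Savin \cite{DSam} for one-phase almost minimizers and of Feldman \cite{Feldman} for the one-phase problem in periodic media. There the error in harmonic replacement is controlled by the measure of $\{u=0\}$, which is small when the slope is large. De Philippis, Hirsch and Nahon \cite{DHN} recently used a bound of this kind to treat a wide class of Bernoulli problems. They point out that their proof does not seem to extend to two phases with different weights, which is the case addressed by \eqref{e.model}.

Large scale regularity in periodic media goes back to Avellaneda and Lin \cite{AL}, and the use of iterations with summable algebraic errors in homogenization follows Armstrong and Smart \cite{AS}. Like \cite{AF}, we need the $C^{1,\beta}$ estimate of \cite{AL} for the linear equation. For completeness, Appendix \ref{s.appendix} derives it from the De Giorgi--Nash theorem by the finite difference method of Moser and Struwe \cite{MS}; see also \cite{AKS}.

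\subsection{Notation and Conventions}
\begin{enumerate}[label=$\bullet$]
\item The hypotheses are invariant under translation, so all balls $B_r$ are centered at the origin. A \emph{cell} is a $\Z^d$-translate of $[0,1)^d$, and $\langle\cdot\rangle$ is the mean of a periodic function over a cell.
\item We write $\avn{F}{U}^2=|U|^{-1}\int_U|F|^2$, $\ |p|_a^2=a(x)p\cdot p$, and $v_+=\max\{v,0\}$.
\item A function $h\in H^1(B)$ is \emph{$a$-harmonic} if $\int_B a\grad h\cdot\grad\psi=0$ for all $\psi\in H^1_0(B)$. The \emph{$a$-harmonic replacement} of $\phi$ in $B$ is the $a$-harmonic function in $\phi+H^1_0(B)$.
\item Constants depending only on $d$ and $\Lambda$ are \emph{universal}. The letter $C$ always denotes a universal constant, not necessarily the same one at each occurrence.
\end{enumerate}

\section{An energy comparison for the rescaled minimizer}\label{s.energy}

The following lemma is the only place where minimality is used. It does not require periodicity.

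\begin{lemma}[Energy comparison]\label{l.energy}
Let $B$ be a ball and let $u$ minimize $\J(\cdot,B)$ over $u+H^1_0(B)$. Let $\lambda>0$ and $\kappa:=\lambda^2-1$. Set $\phi:=\Phi_\lambda^{-1}(u)$, and let $h$ be the $a$-harmonic replacement of $\phi$ in $B$. Then for every $a$-harmonic $P\in H^1(B)$,
\begin{equation}\label{e.comparison}
\int_B|\grad\phi-\grad h|_a^2\leq|\kappa|\int_B|\grad\phi-\grad P|_a^2+\int_{B\cap\{h>0\}}f-\int_{B\cap\{\phi>0\}}f,
\end{equation}
where $f:=Q_+^2-Q_-^2-\kappa|\grad P|_a^2$.
\end{lemma}

\begin{proof}
For $v\in H^1(B)$, the function $\Phi_\lambda(v)=v+(\lambda-1)v_+$ has the same positivity set as $v$. Therefore
\[\J(\Phi_\lambda(v),B)=\int_B\big(|\grad v|_a^2+Q_-^2\big)+\int_{B\cap\{v>0\}}\big(\kappa|\grad v|_a^2+Q_+^2-Q_-^2\big).\]
In the last integral, substitute $|\grad v|_a^2=|\grad v-\grad P|_a^2+2a\grad P\cdot\grad v-|\grad P|_a^2$. With $I(v):=\int_{B\cap\{v>0\}}|\grad v-\grad P|_a^2$, this gives
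\begin{equation}\label{e.square}
\J(\Phi_\lambda(v),B)=\int_B|\grad v|_a^2+\kappa I(v)+\int_{B\cap\{v>0\}}f+\bigg[2\kappa\int_B a\grad P\cdot\grad v_++\int_BQ_-^2\bigg].
\end{equation}

Since $h$ and $\phi$ have the same trace, $h_+-\phi_+\in H^1_0(B)$. It follows that $\Phi_\lambda(h)\in u+H^1_0(B)$, so $\J(\Phi_\lambda(\phi),B)\leq\J(\Phi_\lambda(h),B)$. Because $P$ is $a$-harmonic, it also follows that the bracket in \eqref{e.square} is the same for $v=\phi$ and $v=h$. Using that $h$ is $a$-harmonic, we conclude that
\[\int_B|\grad\phi-\grad h|_a^2=\int_B\big(|\grad\phi|_a^2-|\grad h|_a^2\big)\leq\kappa\big(I(h)-I(\phi)\big)+\int_{B\cap\{h>0\}}f-\int_{B\cap\{\phi>0\}}f.\]
Finally, $h-P$ is the $a$-harmonic replacement of $\phi-P$, so
\begin{equation}\label{e.replacement}
\int_B|\grad h-\grad P|_a^2\leq\int_B|\grad\phi-\grad P|_a^2 .
\end{equation}
Thus $I(h)$ and $I(\phi)$ both lie between $0$ and the right side of \eqref{e.replacement}, and \eqref{e.comparison} follows.
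\end{proof}

For constant coefficients and $P=\xi\cdot x$ with $\xi$ large, $\kappa$ can be chosen so that $f\equiv0$. In periodic media we will choose it so that $\langle f\rangle=0$.

\section{Homogenization setting and linear estimates}\label{s.setting}

\subsection{The De Giorgi--Nash theorem}
We use this theorem in the following form; see \cite[Theorems 8.17 and 8.22]{GT}. There is a universal $\beta\in(0,1)$ such that every $a$-harmonic $w\in H^1(B_{2s})$ is continuous and satisfies
\begin{equation}\label{e.DGN}
\sup_{B_s}|w|\leq C\avn{w}{B_{2s}}\quad\hbox{and}\quad\osc_{B_t}w\leq C(t/s)^\beta\osc_{B_s}w\quad\hbox{for }\ 0<t\leq s.
\end{equation}

\subsection{Correctors}
For $\xi\in\R^d$, the corrector $\chi_\xi$ is the periodic, mean zero $H^1_{loc}$ function that minimizes $\langle|\xi+\grad\chi|_a^2\rangle$ among such functions $\chi$. The corrected linear function
\[P_\xi(x):=\xi\cdot x+\chi_\xi(x)\]
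is $a$-harmonic in every ball and depends linearly on $\xi$. The homogenized matrix $\bar a$ defines the norm $|\xi|_{\bar a}$ given by
\begin{equation}\label{e.abar}
|\xi|_{\bar a}^2:=\langle|\grad P_\xi|_a^2\rangle=\langle a\grad P_\xi\cdot\xi\rangle,\qquad\Lambda^{-1}|\xi|^2\leq|\xi|_{\bar a}^2\leq\Lambda|\xi|^2 .
\end{equation}
The second equality comes from testing the equation for $P_\xi$ with $\chi_\xi$ on the torus. The lower bound is Jensen's inequality, and the upper bound comes from the competitor $\chi=0$. We also have
\begin{equation}\label{e.corrector}
\|\chi_\xi\|_{L^\infty(\R^d)}\leq C|\xi|\quad\hbox{and}\quad\avn{\grad P_\xi}{B_r}\leq C|\xi|\quad\hbox{for }\ r\geq1.
\end{equation}
The second bound follows from \eqref{e.abar}, since $B_r$ meets at most $Cr^d$ cells. For the first, Poincar\'e's inequality gives $\langle\chi_\xi^2\rangle\leq C|\xi|^2$, and we apply \eqref{e.DGN} to $P_\xi$ with $s=\sqrt d$.

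\begin{lemma}[Large scale $C^{1,\beta}$ estimate, Avellaneda and Lin]\label{l.AL}
Let $1\leq\rho\leq r$ and let $h\in H^1(B_r)$ be $a$-harmonic. Then there is $p\in\R^d$ such that
\[|p|\leq C\avn{\grad h}{B_r}\quad\hbox{and}\quad\avn{\grad h-\grad P_p}{B_\rho}\leq C(\rho/r)^\beta\avn{\grad h}{B_r}.\]
\end{lemma}

A proof is given in Appendix \ref{s.appendix}.

\section{Quantitative averaging over the positive phase}\label{s.averaging}

In this section we estimate the last two terms of \eqref{e.comparison}. Fix a unit vector $e$ and a radius $r\geq1$, and let $W$ be any one of the three nonnegative periodic functions
\[Q_+^2,\qquad Q_-^2,\qquad|\grad P_e|_a^2 .\]
In each case $\langle W\rangle\leq\Lambda^2$.

\begin{proposition}[Averaging over the positive phase]\label{p.averaging}
For every $v\in H^1(B_r)$,
\[\bigg|\int_{B_r\cap\{v>0\}}\big(W-\langle W\rangle\big)\bigg|\leq C\int_{B_r}|\grad v-\grad P_e|^2+Cr^{d-1/2}.\]
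\end{proposition}

It is essential that the right side is quadratic in $\grad v-\grad P_e$. We will trap $\one_{\{v>0\}}$ between two slowly varying functions, against which $W$ averages, and show that these functions differ only on a small set.

\subsection{Two elementary estimates}

\begin{lemma}[Averaging against test functions]\label{l.test}
For every bounded $\psi\in H^1_0(B_r)$,
\[\bigg|\int_{B_r}\big(W-\langle W\rangle\big)\psi\bigg|\leq Cr^{d/2}\|\grad\psi\|_{L^2(B_r)}.\]
\end{lemma}

\begin{proof}
Extend $\psi$ by zero, and let $V$ be any periodic function with $\langle V^2\rangle\leq C$. On each cell $\square$ we may subtract from $\psi$ its mean, so Poincar\'e's inequality gives $|\int_\square(V-\langle V\rangle)\psi|\leq C\|\grad\psi\|_{L^2(\square)}$. Summing over the at most $Cr^d$ cells that meet $B_r$ and using Cauchy--Schwarz proves the estimate with $V$ in place of $W$. This covers $W=Q_\pm^2$.

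For $W=|\grad P_e|_a^2$, take $V:=a\grad P_e\cdot e$. By \eqref{e.abar}, $\langle V\rangle=\langle W\rangle$ and $\langle V^2\rangle\leq C$. Both $\chi_e$ and $\psi$ are bounded, so $\chi_e\psi\in H^1_0(B_r)$. Testing the equation for $P_e$ with this function gives
\[\int_{B_r}(W-V)\psi=\int_{B_r}\psi\,a\grad P_e\cdot\grad\chi_e=-\int_{B_r}\chi_e\,a\grad P_e\cdot\grad\psi .\]
By \eqref{e.corrector}, this is at most $Cr^{d/2}\|\grad\psi\|_{L^2(B_r)}$ in absolute value.
\end{proof}

\begin{lemma}[Strip estimate]\label{l.strip}
For every $w\in H^1(B_r)$ and $s>0$,
\[\big|B_r\cap\{|w|<s\}\big|\leq\int_{B_r}|\grad w-e|^2+2s|\partial B_r| .\]
\end{lemma}

\begin{proof}
Integrate the inequality $1\leq|\grad w-e|^2+2e\cdot\grad w$ over $B_r\cap\{|w|<s\}$. The last term contributes $2\int_{B_r}e\cdot\grad w_s$, where $w_s:=\max\{-s,\min\{w,s\}\}$. By the divergence theorem this is at most $2s|\partial B_r|$.
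\end{proof}

\subsection{Proof of Proposition \ref{p.averaging}}
Set
\[w:=v-\chi_e,\qquad D:=\int_{B_r}|\grad v-\grad P_e|^2=\int_{B_r}|\grad w-e|^2,\qquad t:=(1+\|\chi_e\|_{L^\infty})\sqrt r .\]
Then $|v-w|<t$ and $\sqrt r\leq t\leq C\sqrt r$. Consider the strip $S:=B_r\cap\{|w|<2t\}$ and the annulus $A:=\{r-1<|x|<r\}$. The annulus meets at most $Cr^{d-1}$ cells. Together with Lemma \ref{l.strip}, this gives
\begin{equation}\label{e.smallsets}
|S|\leq D+Cr^{d-1/2}\quad\hbox{and}\quad|A|+\int_AW\leq Cr^{d-1}.
\end{equation}

With $\zeta(x):=\min\{1,r-|x|\}$ and $\eta(s):=\min\{1,s_+\}$, define two bounded functions in $H^1_0(B_r)$ by
\[\psi_0:=\zeta\,\eta(w/t-1)\quad\hbox{and}\quad\psi_1:=\zeta\,\eta(w/t+2).\]
If $\psi_0>0$, then $w>t$ and so $v>0$. If $v>0$, then $w>-t$ and so $\psi_1=\zeta$. Moreover $\psi_0=\psi_1$ outside $S$. Hence, in $B_r$,
\[\psi_0\leq\one_{\{v>0\}}\leq\psi_1+\one_A\quad\hbox{and}\quad0\leq\psi_1-\psi_0\leq\one_S .\]
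Since $W\geq0$, the integral $X:=\int_{B_r\cap\{v>0\}}(W-\langle W\rangle)$ therefore satisfies
\begin{align*}
X&\leq\int_{B_r}\big(W-\langle W\rangle\big)\psi_1+\int_AW+\langle W\rangle|S|,\\
X&\geq\int_{B_r}\big(W-\langle W\rangle\big)\psi_0-\langle W\rangle\big(|A|+|S|\big).
\end{align*}
The terms involving $A$ and $S$ are bounded by \eqref{e.smallsets}. For the other two, note that for $i=0,1$,
\[\|\grad\psi_i\|_{L^2(B_r)}\leq|A|^{1/2}+t^{-1}\big(|B_r|^{1/2}+D^{1/2}\big)\leq Cr^{(d-1)/2}+r^{-1/2}D^{1/2}.\]
Lemma \ref{l.test} and Young's inequality then give
\[\bigg|\int_{B_r}\big(W-\langle W\rangle\big)\psi_i\bigg|\leq Cr^{d-1/2}+Cr^{(d-1)/2}D^{1/2}\leq C\big(D+r^{d-1/2}\big).\]
Thus $|X|\leq C(D+r^{d-1/2})$, as claimed.\qed

\section{Lipschitz regularity}\label{s.lipschitz}

Let $u$ be as in Theorem \ref{t.main}. Then $u$ also minimizes $\J(\cdot,B_r)$ over $u+H^1_0(B_r)$ for each $r\leq R$. Put $q:=\langle Q_+^2\rangle-\langle Q_-^2\rangle$, so that $|q|\leq\Lambda^2$.

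Let $L\geq2\Lambda$ be a threshold for the slope, to be fixed in Proposition \ref{p.onestep}. Until then, no constant $C$ depends on $L$. For $\xi\in\R^d$ define
\[m_\xi:=\max\{|\xi|_{\bar a},L\},\qquad\kappa_\xi:=\frac{q}{m_\xi^2},\qquad\lambda_\xi:=\sqrt{1+\kappa_\xi}.\]
By \eqref{e.abar},
\begin{equation}\label{e.kappa}
|\kappa_\xi|\leq\Lambda^2L^{-2}\leq\tfrac14,\qquad|\kappa_\xi||\xi|^2\leq\Lambda^3,\qquad\tfrac12\leq\lambda_\xi\leq2 .
\end{equation}
Our excess compares $\grad u$ with $\lambda_\xi\grad P_\xi$ in the positive phase and with $\grad P_\xi$ elsewhere:
\[E(r,\xi):=\avn{\grad u-\sigma_\xi\grad P_\xi}{B_r},\qquad\hbox{where }\ \sigma_\xi:=\lambda_\xi\one_{\{u>0\}}+\one_{\{u\leq0\}} .\]
The error made at scale $r$ will be
\[\ep(r,\xi):=\begin{cases}1&\hbox{if }|\xi|_{\bar a}<L,\\ r^{-1/4}&\hbox{if }|\xi|_{\bar a}\geq L.\end{cases}\]

\subsection{One-step improvement of the excess}

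\begin{proposition}[One-step improvement]\label{p.onestep}
There are universal constants $\theta\in(0,1)$ and $L\geq2\Lambda$ with the following property. For every $\theta^{-1}\leq r\leq R$ and every $\xi\in\R^d$ there is $\xi'\in\R^d$ such that
\[E(\theta r,\xi')\leq\tfrac12E(r,\xi)+C\ep(r,\xi)\quad\hbox{and}\quad|\xi'-\xi|\leq CE(r,\xi).\]
\end{proposition}

\begin{proof}
Write $E=E(r,\xi)$ and $\ep=\ep(r,\xi)$. The parameters $\theta$ and $L$ are chosen at the end, and the constants $C$ before that point depend on neither. Let $\phi:=\Phi_{\lambda_\xi}^{-1}(u)$, and let $h$ be its $a$-harmonic replacement in $B_r$. We have $\grad u=\sigma_\xi\grad\phi$ almost everywhere and $\sigma_\xi\geq\frac12$. Together with \eqref{e.replacement}, this gives
\begin{equation}\label{e.bothclose}
\avn{\grad\phi-\grad P_\xi}{B_r}+\avn{\grad h-\grad P_\xi}{B_r}\leq CE .
\end{equation}

\emph{Step 1: harmonic approximation.} We claim that
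\begin{equation}\label{e.approx}
\avn{\grad\phi-\grad h}{B_r}\leq C\big(L^{-1}E+\ep\big).
\end{equation}
Apply Lemma \ref{l.energy} in $B_r$ with $\lambda=\lambda_\xi$ and $P=P_\xi$. By \eqref{e.kappa} and \eqref{e.bothclose}, the first term on the right of \eqref{e.comparison} is at most $CL^{-2}E^2|B_r|$. So it suffices to show that $f=Q_+^2-Q_-^2-\kappa_\xi|\grad P_\xi|_a^2$ satisfies
\begin{equation}\label{e.fbound}
\bigg|\int_{B_r\cap\{v>0\}}f\bigg|\leq C\big(L^{-2}E^2+\ep^2\big)|B_r|\quad\hbox{for }\ v=\phi\ \hbox{ and }\ v=h.
\end{equation}

If $|\xi|_{\bar a}<L$, then $\ep=1$, and \eqref{e.fbound} holds because $\int_{B_r}|f|\leq C|B_r|$ by \eqref{e.corrector} and \eqref{e.kappa}.

If $|\xi|_{\bar a}\geq L$, then $\langle f\rangle=q-\kappa_\xi|\xi|_{\bar a}^2=0$. With $e:=\xi/|\xi|$, we can therefore write
\[f=\big(Q_+^2-\langle Q_+^2\rangle\big)-\big(Q_-^2-\langle Q_-^2\rangle\big)-\kappa_\xi|\xi|^2\big(|\grad P_e|_a^2-\langle|\grad P_e|_a^2\rangle\big).\]
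The coefficient $\kappa_\xi|\xi|^2$ is bounded by \eqref{e.kappa}. Proposition \ref{p.averaging}, applied to $v/|\xi|$ and to each of the three terms, yields
\[\bigg|\int_{B_r\cap\{v>0\}}f\bigg|\leq\frac{C}{|\xi|^2}\int_{B_r}|\grad v-\grad P_\xi|^2+Cr^{d-1/2}.\]
Since $|\xi|^2\geq L^2/\Lambda$ and $\ep^2=r^{-1/2}$, this and \eqref{e.bothclose} give \eqref{e.fbound}.

\emph{Step 2: the new slope.} Apply Lemma \ref{l.AL} to the $a$-harmonic function $h-P_\xi$ with $\rho=\theta r\geq1$, and set $\xi':=\xi+p$. By \eqref{e.bothclose} and the linearity of $\xi\mapsto P_\xi$,
\begin{equation}\label{e.newslope}
|\xi'-\xi|\leq CE\quad\hbox{and}\quad\avn{\grad h-\grad P_{\xi'}}{B_{\theta r}}\leq C\theta^\beta E .
\end{equation}
Replacing $\lambda_\xi$ by $\lambda_{\xi'}$ costs little. Indeed, $m:=m_\xi$ and $m':=m_{\xi'}$ satisfy $m,m'\geq L$ and $|m-m'|\leq|\xi-\xi'|_{\bar a}\leq CE$. Since $\lambda_\xi+\lambda_{\xi'}\geq1$,
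\[m'|\lambda_\xi-\lambda_{\xi'}|\leq m'|\kappa_\xi-\kappa_{\xi'}|=|q|\,|m-m'|\Big(\frac1{mm'}+\frac1{m^2}\Big)\leq CL^{-2}E .\]
By \eqref{e.abar} and \eqref{e.corrector} we have $\avn{\grad P_{\xi'}}{B_{\theta r}}\leq Cm'$, and so
\begin{equation}\label{e.newlambda}
\avn{(\sigma_\xi-\sigma_{\xi'})\grad P_{\xi'}}{B_{\theta r}}\leq CL^{-2}E .
\end{equation}

\emph{Step 3: choice of parameters.} We decompose
\[\grad u-\sigma_{\xi'}\grad P_{\xi'}=\sigma_\xi(\grad\phi-\grad h)+\sigma_\xi(\grad h-\grad P_{\xi'})+(\sigma_\xi-\sigma_{\xi'})\grad P_{\xi'}\]
and estimate the three terms by \eqref{e.approx}, \eqref{e.newslope} and \eqref{e.newlambda}. This gives
\[E(\theta r,\xi')\leq C_1\big(\theta^{-d/2}L^{-1}+\theta^\beta+L^{-2}\big)E+C_1\theta^{-d/2}\ep,\]
where $C_1$ is universal and independent of $\theta$ and $L$. Choose $\theta$ so that $C_1\theta^\beta\leq\frac14$, and then $L\geq2\Lambda$ so that $C_1(\theta^{-d/2}L^{-1}+L^{-2})\leq\frac14$.
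\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
Fix $\theta$ and $L$ as in Proposition \ref{p.onestep}, and let $1\leq r\leq R$. Set $r_k:=\theta^kR$, and let $n\geq0$ be the integer with $r_{n+1}<r\leq r_n$. In particular $r_n\geq1$. Starting from $\xi_0:=0$, Proposition \ref{p.onestep} produces slopes $\xi_1,\dots,\xi_n$ for which $E_k:=E(r_k,\xi_k)$ and $\ep_k:=\ep(r_k,\xi_k)$ satisfy
\begin{equation}\label{e.recursion}
E_{k+1}\leq\tfrac12E_k+C\ep_k\quad\hbox{and}\quad|\xi_{k+1}-\xi_k|\leq CE_k\quad\hbox{for }\ 0\leq k<n.
\end{equation}
Note that $E_0=\avn{\grad u}{B_R}$. Since $\ep_k\leq1$, induction gives $E_k\leq E_0+C$ for all $k\leq n$.

Let $j$ be the largest index in $\{0,\dots,n\}$ with $|\xi_j|_{\bar a}<L$. It exists because $\xi_0=0$. For $j<k\leq n$ we have $\ep_k=r_k^{-1/4}\leq\theta^{(n-k)/4}$, so $\sum_{k=j}^n\ep_k\leq C$. Summing the first inequality in \eqref{e.recursion} over $j\leq k<n$ and absorbing, we obtain
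\[\sum_{k=j}^nE_k\leq2E_j+C\leq C(1+E_0).\]
The second inequality in \eqref{e.recursion} now gives
\[|\xi_n|\leq|\xi_j|+C\sum_{k=j}^nE_k\leq C(1+E_0).\]
Finally, by \eqref{e.corrector} and $\sigma_{\xi_n}\leq2$,
\[\avn{\grad u}{B_r}\leq\theta^{-d/2}\avn{\grad u}{B_{r_n}}\leq C\big(E_n+|\xi_n|\big)\leq C\big(1+\avn{\grad u}{B_R}\big).\]
This proves the theorem.\qed

\begin{remark}
If $a$ and $Q_\pm$ are constant, then $\rho^{-1}u(\rho x)$ minimizes the same functional for every $\rho>0$, so the estimate holds for all $0<r\leq R$. This recovers the Lipschitz estimate of \cite{ACF} for \eqref{e.energy} with constant coefficients. In that case $f\equiv0$ for large slopes, and Section \ref{s.averaging} can be skipped.
\end{remark}

\appendix

\section{Large scale regularity of \texorpdfstring{$a$}{a}-harmonic functions}\label{s.appendix}

The argument below is not new. It rests on the observation of Moser and Struwe \cite{MS} that lattice differences of solutions are again solutions; compare \cite[Section 3]{AKS}.

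\begin{proof}[Proof of Lemma \ref{l.AL}]
We may assume $\avn{\grad h}{B_r}=1$. Let $\rho_0\geq\sqrt d$ be a universal constant to be chosen. If $r\leq8\rho_0\rho$, we can take $p=0$. Otherwise, at the cost of a universal factor, it is enough to prove the estimate at the radius $\rho_0\rho$. So we may assume $\rho_0\leq\rho\leq r/8$.

By periodicity, the differences $D_ih(x):=h(x+e_i)-h(x)$ are $a$-harmonic in $B_{r/2}$, where $e_1,\dots,e_d$ is the standard basis. They satisfy $\|D_ih\|_{L^2(B_{r/2})}\leq\|\grad h\|_{L^2(B_r)}$. By \eqref{e.DGN},
\[\sup_{B_{r/4}}|D_ih|\leq C\quad\hbox{and}\quad\osc_{B_{2\rho}}D_ih\leq C(\rho/r)^\beta .\]
Define $p$ by $p_i:=D_ih(0)$, so that $|p|\leq C$, and set $w:=h-P_p$. Since $D_iP_p\equiv p_i$, we have $|D_iw|\leq C(\rho/r)^\beta$ in $B_{2\rho}$.

Any point of $B_{2\rho}$ can be brought into $(-1,1)^d\subset B_{\sqrt d}$ by moving its coordinates toward zero in unit steps. This takes at most $2\sqrt d\,\rho$ steps and never leaves $B_{2\rho}$. Applying \eqref{e.DGN} to the $a$-harmonic function $w$, we obtain
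\[\osc_{B_{2\rho}}w\leq\osc_{B_{\sqrt d}}w+C\rho(\rho/r)^\beta\leq C\rho_0^{-\beta}\osc_{B_{2\rho}}w+C\rho(\rho/r)^\beta,\]
with $C$ independent of $\rho_0$. Choose $\rho_0$ so that $C\rho_0^{-\beta}\leq\frac12$, and absorb the first term on the right, which is finite. Caccioppoli's inequality then gives
\[\avn{\grad w}{B_\rho}\leq\frac{C}{\rho}\osc_{B_{2\rho}}w\leq C(\rho/r)^\beta.\qedhere\]
\end{proof}

\end{document}
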